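\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\im}
\renewcommand{\Re}{\re}
\newcommand{\Oh}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Zeros and asymptotics of polynomials orthogonal with respect to Bessel functions: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n$ be the monic orthogonal polynomials for the oscillatory weight $J_\nu$ on $[0,\infty)$. For $0<\nu\le 1/2$, Dea\~no, Kuijlaars and Rom\'an showed by a Riemann--Hilbert analysis that most zeros of $P_n$ approach the line $\Re z=\frac{\nu\pi}{2}$, and they found strong asymptotic formulas for $P_n$. We give a short proof by comparing $P_n$ with a Meixner--Pollaczek polynomial whose zeros lie exactly on that line. The comparison rests on the Christoffel--Darboux formula and the Cauchy--Schwarz inequality. It works for all $0<\nu<1$, improves the rate of convergence, and includes the extreme zeros.
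\end{abstract}

\section{Introduction}

Let $J_\nu$ be the Bessel function of order $\nu$. Its moments on $[0,\infty)$ diverge, but they have the Abel limits
\begin{equation}\label{moments}
m_j=\lim_{s\to0+}\int_0^\infty x^jJ_\nu(x)e^{-sx}\,dx
=2^j\,\frac{\Gamma(\frac{1+\nu+j}{2})}{\Gamma(\frac{1+\nu-j}{2})},
\end{equation}
see \cite[Section 3.4]{AH}. We study the monic polynomial $P_n$ of degree $n$ that is orthogonal to all polynomials of lower degree for the linear functional $x^j\mapsto m_j$. It exists and is unique precisely when $\Delta_n=\det[m_{i+j}]_{i,j=0}^{n-1}\ne0$. In that case the monic orthogonal polynomial of degree $n$ for the weight $J_\nu(x)e^{-sx}$ exists for small $s>0$, and by Cramer's rule it tends to $P_n$ as $s\to0+$.

Asheim and Huybrechs \cite{AH} introduced these polynomials in order to use their zeros as nodes of Gaussian rules for oscillatory integrals. Their computations indicated that the zeros gather along the line $\Re z=\frac{\nu\pi}{2}$. Dea\~no, Kuijlaars and Rom\'an \cite{DKR} confirmed this for $0<\nu\le1/2$. Their proof, the only one we know of, is a Deift--Zhou steepest descent analysis. It involves two Szeg\H{o} functions, two Airy parametrices, and a local parametrix at the origin that is not explicit. The existence of this last parametrix is the hardest step, and it is established only for $\nu\le1/2$.

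The purpose of this paper is to show that none of these constructions is needed. After a rotation the weight takes its values in a sector of the right half-plane, which gives existence of $P_n$ and an $L^2$ bound. After a further translation the weight agrees at infinity, to leading order, with a classical positive weight. These two facts locate the zeros, without any asymptotic formula for the polynomials. The strong asymptotics then follow from the ordinary saddle point method, applied to an elementary generating function.

\section{Statement of main results}

Throughout the paper $0<\nu<1$, and we write
\[
\eta=\frac\nu2,\qquad \beta=\max\left(\nu,\tfrac12\right),\qquad \kappa_n=n^{\beta-1}.
\]
The error terms in \cite{DKR} are of order $\epsilon_n=n^{\nu-1/2}(\log n)^{-\nu-1/2}$. In the range $0<\nu\le1/2$ considered there, we have $\kappa_n=n^{-1/2}=o(\epsilon_n)$.

\subsection{Convergence of zeros}

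\begin{theorem}\label{thm:density}
The polynomial $P_n$ exists and is unique for every $n$. As $n\to\infty$, all zeros of $P_n(in\pi z)$ tend to $[-1,1]$, and their normalized counting measures converge weakly to $\psi(x)\,dx$, where
\begin{equation}\label{psi}
\psi(x)=\frac1\pi\log\frac{1+\sqrt{1-x^2}}{|x|},\qquad x\in[-1,1].
\end{equation}
\end{theorem}

The main result concerns the real parts of the zeros.

\begin{theorem}\label{thm:line}
There is a constant $C$, depending only on $\nu$, such that for every $n\geq1$ each zero $z$ of $P_n$ with $|z|\ge Cn^\beta$ satisfies
\[
\left|\Re z-\frac{\nu\pi}{2}\right|\le \frac{Cn^\beta}{|z|}.
\]
In particular, for fixed $\delta>0$ and large $n$, all zeros outside the disk $D(0,n\delta)$ are within distance $C\kappa_n/\delta$ of the line $\Re z=\frac{\nu\pi}2$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{DKR}. The latter has the bound $\Oh(\epsilon_n)$ and also excludes the disks $D(\pm n\pi i,n\delta)$ around the extreme zeros. Our method does not cover $\nu\ge1$.
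\end{remark}

\subsection{Orthogonality on the real line and discussion}

With $K_\nu$ the modified Bessel function of the second kind, let
\begin{equation}\label{w}
w(x)=e^{-\pi i\eta\sgn x}K_\nu(\pi|x|),\qquad x\in\mathbb R\setminus\{0\}.
\end{equation}

\begin{proposition}\label{prop:real}
We have $m_j=\int_{\mathbb R}(i\pi x)^jw(x)\,dx$ for all $j\ge0$, and $\Delta_n\neq0$ for all $n\geq 1$.
\end{proposition}

The passage to the weight \eqref{w} is due to \cite{AH} for $\nu=0$ and to \cite[Proposition 2.5]{DKR} in general. We prove the proposition directly in Section \ref{sec:functional}.

The vertical line can be read off from \eqref{w}. As $x\to\pm\infty$ we have $w(x)\sim(2|x|)^{-1/2}e^{\mp\pi(x+i\eta)}$. In the variable $y=x+i\eta$ the phase therefore disappears, and what remains is the behavior at infinity of the Meixner--Pollaczek weight $|\Gamma(\frac14+iy)|^2$. Real values of $y$ correspond to $\Re(i\pi x)=\frac{\nu\pi}2$.

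The devices that turn this observation into a proof are classical. Comparison of two systems of orthogonal polynomials through the Christoffel--Darboux kernel is the method of Korous \cite[Theorem 7.1.3]{Szego}, and Magnus \cite{Magnus} studied complex weights on an interval by relating them to positive ones. Our $L^2$ bound is the argument known in numerical analysis as C\'ea's lemma, and the identity \eqref{DF} goes back to Dombrowski and Fricke \cite{DF}. Asymptotic expansions of Meixner--Pollaczek polynomials are in \cite{LW}. We derive the leading terms that we need in Section \ref{sec:saddle}.

\subsection{Asymptotic behavior}

Put $\widetilde P_n(z)=(in\pi)^{-n}P_n(in\pi z)$ and $g(z)=\int_{-1}^1\log(z-x)\psi(x)\,dx$.

\begin{theorem}\label{thm:outer}
As $n\to\infty$, uniformly on compact subsets of $\mathbb C\setminus[-1,1]$,
\begin{equation}\label{outer}
\widetilde P_n(z)=e^{ng(z)}\left(\frac{z(z+(z^2-1)^{1/2})}{2(z^2-1)}\right)^{1/4}
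\left(\frac{(z^2-1)^{1/2}-i}{(z^2-1)^{1/2}+i}\right)^{-\nu/4}\bigl(1+\Oh(\kappa_n)\bigr).
\end{equation}
Here $(z^2-1)^{1/2}\sim z$ at infinity, and the two powers tend to $1$ there.
\end{theorem}

Since $\widetilde P_n(-\bar z)=(-1)^n\overline{\widetilde P_n(z)}$, it is enough to describe the oscillatory region for $\Re z\ge0$. We continue $\psi$ analytically from $(0,1)$ and set
\begin{gather*}
\theta_n(z)=n\pi\int_z^1\psi(s)\,ds+\frac14\arccos z-\frac\pi4,\\
F_n(z)=\exp\left(\frac{\nu\pi}2\psi(z)+i\theta_n(z)\right),\qquad
B_n(z)=\frac{z^{1/4}e^{\nu\pi i/4}e^{n\pi z/2}}{2^{1/4}(2e)^n(1-z^2)^{1/4}}.
\end{gather*}

\begin{theorem}\label{thm:inner}
Let $\delta>0$ and $E_\delta=\{z: |z|\le1,\ \Re z\ge0,\ |z|\ge\delta,\ |z-1|\ge\delta\}$. As $n\to\infty$, uniformly on $E_\delta$,
\begin{equation}\label{inner}
\widetilde P_n(z)=B_n(z)\left[F_n(z)\bigl(1+\Oh(\kappa_n)\bigr)+F_n(z)^{-1}\bigl(1+\Oh(\kappa_n)\bigr)\right].
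\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:outer} contains \cite[Theorem 2.6]{DKR}, and Theorem \ref{thm:inner} corresponds to \cite[Theorem 2.7]{DKR}. There the two exponentials carry factors $1+\Oh(n^{-1}\log n)$, and a term $\Oh(\epsilon_n)$ is added inside the bracket. In strips $\Im z=\Oh(1/n)$, where the zeros are, $F_n^{\pm1}$ are bounded and \eqref{inner} implies that formula as printed. Farther from the axis the added term has to be read as $\Oh(\epsilon_n)\max|F_n^{\pm1}|$, and \eqref{inner} implies it in this form. This is also what the proof in \cite{DKR} gives: between (4.3) and (4.4) of the arXiv version, the remainder acquires a factor $e^{n\varphi(z)}$ that is not displayed. We do not prove the literal reading, which would assert a relative error $\Oh(n^{-1}\log n)$ at fixed non-real points.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:comparison} leads to a single inequality, Proposition \ref{prop:main}, that bounds the difference between $P_n$ and a Meixner--Pollaczek polynomial. In Section \ref{sec:proofs} we first deduce Theorem \ref{thm:line} from it. We then carry out the saddle point computation and obtain the other three theorems.

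\section{Comparison with Meixner--Pollaczek polynomials}\label{sec:comparison}

In this section $n\ge1$, and $c,C$ denote positive constants that depend only on $\nu$.

\subsection{The model polynomials}

The Meixner--Pollaczek polynomials $M_k(y)=P_k^{(1/4)}(y;\pi/2)$ are given by
\begin{equation}\label{gf}
\sum_{k=0}^\infty M_k(y)t^k=(1+t^2)^{-1/4}e^{2y\arctan t}.
\end{equation}
We use their orthogonality and recurrence relations \cite[Section 9.7]{KLS}. The leading coefficient of $M_k$ is $2^k/k!$, and
\[
\int_{\mathbb R}M_jM_k\,v\,dy=h_k\delta_{jk},\qquad
v(y)=\frac{|\Gamma(\frac14+iy)|^2}{2^{3/2}\pi},\qquad
h_k=\frac{\Gamma(k+\frac12)}{2\,k!}\asymp(k+1)^{-1/2}.
\]
The orthonormal polynomials $p_k=h_k^{-1/2}M_k$ have real zeros and satisfy
\begin{equation}\label{rec}
yp_k=a_{k+1}p_{k+1}+a_kp_{k-1},\qquad a_k^2=\frac{k(2k-1)}{8},\qquad \frac{k}{\sqrt8}\le a_k\le\frac k2 .
\end{equation}
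Their Christoffel--Darboux kernel is
\begin{equation}\label{CD}
R_n(\zeta,y)=\sum_{k=0}^{n-1}p_k(\zeta)p_k(y)=a_n\frac{p_n(\zeta)p_{n-1}(y)-p_{n-1}(\zeta)p_n(y)}{\zeta-y}.
\end{equation}
We write $\|f\|$ for the norm in $L^2(\mathbb R,v\,dy)$, and $\|f\|_*=\|f(\cdot+i\eta)\|$ for a polynomial $f$. By Stirling's formula and \cite[10.40.2]{DLMF},
\begin{equation}\label{tails}
v(y)=\frac{e^{-\pi|y|}}{\sqrt{2|y|}}\left(1+\Oh(|y|^{-1})\right),\qquad
K_\nu(\pi x)=\frac{e^{-\pi x}}{\sqrt{2x}}\left(1+\Oh(|x|^{-1})\right),
\end{equation}
as $y\to\pm\infty$, and as $x\to\infty$ with $\Re x\ge0$.

\subsection{The Bessel functional}\label{sec:functional}

For a polynomial $f$ we define
\[
L(f)=\int_{\mathbb R}f(x+i\eta)w(x)\,dx,\qquad f^*(y)=\overline{f(\bar y+2i\eta)}.
\]
The integral converges at $0$ because $\nu<1$. The polynomial $f^*$ has the same degree as $f$ and equals $\bar f$ on the line $\Im y=\eta$, so $\|f^*\|_*=\|f\|_*$. The function $K_\nu(\pi|x|)$ is positive and tends to infinity at $0$, so \eqref{tails} shows that $K_\nu(\pi|x|)\ge cv(x)$. Hence
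\begin{equation}\label{coercive}
\Re L(ff^*)=\cos\frac{\nu\pi}2\int_{\mathbb R}|f(x+i\eta)|^2K_\nu(\pi|x|)\,dx\ \ge\ c\|f\|_*^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:real}]
By \cite[10.43.19]{DLMF},
\[
\int_{\mathbb R}(i\pi x)^jw(x)\,dx=\frac2\pi\cos\frac{\pi(j-\nu)}2\int_0^\infty t^jK_\nu(t)\,dt
=\frac{2^j}{\pi}\cos\frac{\pi(j-\nu)}2\,\Gamma\left(\tfrac{1+j-\nu}2\right)\Gamma\left(\tfrac{1+j+\nu}2\right),
\]
and this is $m_j$ by the reflection formula. If $\Delta_n=0$, then some polynomial $f\ne0$ of degree less than $n$ is $L$-orthogonal to all polynomials of degree less than $n$. In particular $L(ff^*)=0$, which contradicts \eqref{coercive}.
\end{proof}

Let $q_n(y)$ be the multiple of $P_n(\pi\eta+i\pi y)$ that has the same leading coefficient as $p_n(y)$. By Proposition \ref{prop:real}, $L(q_nf)=0$ whenever $\deg f<n$. We are going to compare $q_n$ with $p_n$, so we need to estimate
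\[
\mathcal E(f)=L(f)-\int_{\mathbb R}fv\,dy .
\]
This is done in terms of the two norms
\[
N_1(f)=\left\|\frac{f}{1+|y|}\right\|+\max_{0\le\sigma\le\eta}n^{-\sigma}|f(i\sigma)|,\qquad
N_2(f)=\|f\|+\int_0^\eta n^\sigma|f(i\sigma)|\,d\sigma .
\]

\begin{lemma}\label{lem:E}
For all polynomials $f_1,f_2$ we have $|\mathcal E(f_1f_2)|\le CN_1(f_1)N_2(f_2)$.
\end{lemma}

\begin{proof}
In the integral for $L(f)$, continue $w$ analytically from each half-axis, and replace that half-axis by the path joining $0$ to $\pm\infty-i\eta$ through $-i\eta$. The two vertical pieces combine, because
\[
e^{-\pi i\eta}K_\nu(-is)-e^{\pi i\eta}K_\nu(is)=\pi iJ_\nu(s),\qquad s>0,
\]
see \cite[10.27.9]{DLMF}. The result is
\[
L(f)=\int_{\mathbb R}f(y)w_1(y)\,dy+\pi\int_0^\eta f(i\sigma)J_\nu(\pi(\eta-\sigma))\,d\sigma,
\]
where $w_1(y)=e^{-\pi i\eta}K_\nu(\pi(y-i\eta))$ and $w_1(-y)=\overline{w_1(y)}$ for $y>0$. The function $w_1$ is bounded, and \eqref{tails} gives $w_1/v=1+\Oh(1/|y|)$ at infinity. Thus $|w_1-v|\le Cv/(1+|y|)$ on $\mathbb R$. Now take $f=f_1f_2$, apply the Cauchy--Schwarz inequality to $\int f(w_1-v)\,dy$, and use that $J_\nu$ is bounded.
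\end{proof}

\subsection{Estimates for the model polynomials}

We first show that
\[
\Lambda_n(\zeta)=|p_n(\zeta)|+|p_{n-1}(\zeta)|+n^{-1/2}\|R_n(\zeta,\cdot)\|
\]
is controlled by $p_n$ alone. Recall that $\|R_n(\zeta,\cdot)\|^2=\sum_{k<n}|p_k(\zeta)|^2$.

\begin{lemma}\label{lem:Lambda}
We have
\begin{align}
\Lambda_n(\zeta)&\le3|p_n(\zeta)| &&\text{if } |\zeta|\ge n,\label{La}\\
\Lambda_n(\zeta)&\le6\left(1+|\Im\zeta|^{-1}\right)|p_n(\zeta)| &&\text{if } \Im\zeta\ne0,\label{Lb}\\
\Lambda_n(\zeta)&\le12|p_n(\Re\zeta+i)| &&\text{if } |\Im\zeta|\le1.\label{Lc}
\end{align}
\end{lemma}

\begin{proof}
If $|\zeta|\ge n$, then $|\zeta|\ge a_k+a_{k-1}$ for $1\le k\le n$. Induction in \eqref{rec} gives $|p_0(\zeta)|\le\dots\le|p_n(\zeta)|$, and \eqref{La} follows.

For \eqref{Lb} we may therefore assume $|\zeta|\le n$. Let $S_k=a_k^2(p_k^2+p_{k-1}^2)-a_k\zeta p_kp_{k-1}$, with all polynomials evaluated at $\zeta$. By \eqref{rec}, both $S_k-a_k^2p_k^2$ and $S_{k+1}-a_{k+1}^2p_k^2$ are equal to $-a_ka_{k+1}p_{k-1}p_{k+1}$. Since $S_0=0$, we obtain
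\begin{equation}\label{DF}
a_n^2(p_n^2+p_{n-1}^2)-a_n\zeta p_np_{n-1}=\sum_{k=0}^{n-1}(a_{k+1}^2-a_k^2)p_k^2 .
\end{equation}
Put $s=|\Im\zeta|$, $X=|p_{n-1}/p_n|$ and $Y=n^{-1/2}\|R_n(\zeta,\cdot)\|/|p_n|$. As $0<a_{k+1}^2-a_k^2\le n/2$ for $k<n$, the identity \eqref{DF} gives $X^2\le1+3X+4Y^2$. Formula \eqref{CD} with $y=\bar\zeta$ gives $Y^2\le X/(2s)$. Hence $X\le4+2/s$ and $Y\le1+1/s$, which proves \eqref{Lb}.

Finally, each $|p_k(\zeta)|$ is a nondecreasing function of $|\Im\zeta|$ for fixed $\Re\zeta$, because the zeros are real. So \eqref{Lc} follows from \eqref{Lb} at the point $\Re\zeta+i$.
\end{proof}

Next we bound some Taylor coefficients.

\begin{lemma}\label{lem:coef}
Let $\lambda\in\{0,\frac14\}$ and $0\le\sigma\le\eta$. The coefficient of $t^k$ in $(1+t^2)^{-\lambda}e^{\pm2i\sigma\arctan t}$ has modulus at most $C(k+1)^{\lambda+\sigma-1}$. In particular,
\begin{equation}\label{imag}
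|p_k(\pm i\sigma)|\le C(k+1)^{\sigma-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
With $u=\pm it$ the function is $G(u)=(1-u)^{-\lambda-\sigma}(1+u)^{\sigma-\lambda}=\sum c_ku^k$. From $(1-u^2)G'=2(\sigma+\lambda u)G$ we get $c_0=1$, $c_1=2\sigma$ and
\[
(k+1)c_{k+1}=2\sigma c_k+(k-1+2\lambda)c_{k-1},\qquad k\geq 1.
\]
So $0\le c_{k+1}\le(1-\frac{2\gamma}{k+1})\max(c_k,c_{k-1})$, where $\gamma=1-\lambda-\sigma\in(0,1]$. The numbers $d_j=\max(c_{2j},c_{2j+1})$ therefore satisfy $d_j\le(1-\frac{2\gamma}{2j+1})d_{j-1}$, whence $d_j\le C(j+1)^{-\gamma}$. The case $\lambda=\frac14$ gives \eqref{imag}, by \eqref{gf} and $h_k\asymp(k+1)^{-1/2}$.
\end{proof}

We can now estimate all the norms that will occur.

\begin{lemma}\label{lem:norms}
The following bounds hold.
\begin{itemize}
\item[\rm(a)] $N_1(p_{n-1})+N_1(p_n)\le Cn^{-1/2}$ and $N_2(p_n)\le Cn^{\beta-1/2}$.
\item[\rm(b)] $N_1(R_n(\zeta,\cdot))\le Cn^{1/2}|\zeta|^{-1}\Lambda_n(\zeta)$ if $|\zeta|\ge1$.
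\item[\rm(c)] $N_2(f)\le Cn^\eta\|f\|_*$ if $\deg f<n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By parity, $p_k(i)\in i^k\mathbb R$. For real $y$, one of the two terms in the numerator of \eqref{CD} for $R_{k+1}(i,y)$ is therefore real and the other is imaginary. Consequently
\[
a_{k+1}|p_{k+1}(i)|\,|p_k(y)|\le(1+|y|)\,|R_{k+1}(i,y)|.
\]
Since $\|R_{k+1}(i,\cdot)\|\le12(k+1)^{1/2}|p_{k+1}(i)|$ by \eqref{Lb}, it follows that $\|p_k/(1+|y|)\|\le C(k+1)^{-1/2}$. Together with \eqref{imag} this proves the first bound. Also by \eqref{imag}, $N_2(p_n)\le1+Cn^{2\eta-1/2}\le Cn^{\beta-1/2}$.

(b) For $|y|\le|\zeta|/2$, and in particular for $y\in[0,i\eta]$, formula \eqref{CD} gives
\[
|R_n(\zeta,y)|\le n|\zeta|^{-1}\Lambda_n(\zeta)\bigl(|p_{n-1}(y)|+|p_n(y)|\bigr),
\]
and we apply (a). The real $y$ with $|y|>|\zeta|/2$ contribute at most $2|\zeta|^{-1}\|R_n(\zeta,\cdot)\|\le2n^{1/2}|\zeta|^{-1}\Lambda_n(\zeta)$.

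(c) Write $f(y+i\eta)=\sum_{k<n}f_kM_k(y)$, so that $\|f\|_*^2=\sum|f_k|^2h_k$. By \eqref{gf},
\[
M_k(y-i\eta)=\sum_{j\le k}e_{k-j}M_j(y),\qquad\text{where}\quad\sum_m e_mt^m=e^{-2i\eta\arctan t}.
\]
Lemma \ref{lem:coef} with $\lambda=0$ gives $|e_m|\le C(m+1)^{\eta-1}$. Hence $\sum_{m<n}|e_m|\le Cn^\eta$ and $\sum_{j\le k}|e_{k-j}|h_j\le C(k+1)^\eta h_k$. By the Cauchy--Schwarz inequality,
\[
\|f\|^2=\sum_{j<n}h_j\Bigl|\sum_{j\le k<n}e_{k-j}f_k\Bigr|^2
\le Cn^\eta\sum_{k<n}|f_k|^2\sum_{j\le k}|e_{k-j}|h_j\le Cn^{2\eta}\|f\|_*^2 .
\]
For $0\le\sigma<\eta$ we evaluate the same expansion at $y=i(\sigma-\eta)$. With \eqref{imag} this yields
\[
|f(i\sigma)|\le\|f\|_*\Bigl(\sum_{k<n}|p_k(i(\sigma-\eta))|^2\Bigr)^{1/2}\le C\frac{n^{\eta-\sigma}}{\sqrt{\eta-\sigma}}\,\|f\|_* .
\]
It remains to multiply by $n^\sigma$ and integrate over $\sigma$.
\end{proof}

\subsection{The comparison}

\begin{proposition}\label{prop:main}
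For $|\zeta|\ge1$ we have
\begin{equation}\label{main}
|q_n(\zeta)-p_n(\zeta)|\le\frac{Cn^\beta}{|\zeta|}\,\Lambda_n(\zeta).
\end{equation}
\end{proposition}

\begin{proof}
Let $f=q_n-p_n$. Both $f$ and $f^*$ have degree less than $n$, so $L(q_nf^*)=0$ and $\int p_nf^*v\,dy=0$. Therefore $L(ff^*)=-\mathcal E(p_nf^*)$. From \eqref{coercive}, Lemma \ref{lem:E} and Lemma \ref{lem:norms}(a),(c),
\[
c\|f\|_*^2\le|\mathcal E(p_nf^*)|\le CN_1(p_n)N_2(f^*)\le Cn^{\eta-1/2}\|f\|_* .
\]
Thus $\|f\|_*\le Cn^{\eta-1/2}$. Another application of (a) and (c) gives
\begin{equation}\label{apriori}
N_2(q_n)\le N_2(p_n)+Cn^\eta\|f\|_*\le Cn^{\beta-1/2}.
\end{equation}

The polynomial $R_n(\zeta,\cdot)$ also has degree less than $n$. It reproduces $f$, it is orthogonal to $p_n$ with respect to $v$, and it is orthogonal to $q_n$ with respect to $L$. Hence
\[
f(\zeta)=\int_{\mathbb R}R_n(\zeta,y)q_n(y)v(y)\,dy=-\mathcal E\bigl(R_n(\zeta,\cdot)\,q_n\bigr).
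\]
Now \eqref{main} follows from Lemma \ref{lem:E}, Lemma \ref{lem:norms}(b) and \eqref{apriori}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:line}}

\begin{proof}
Let $\zeta$ be a non-real zero of $q_n$ with $|\zeta|\ge1$. Then $p_n(\zeta)\ne0$, and \eqref{main} and \eqref{Lb} give
\[
1\le\frac{C_0n^\beta}{|\zeta|}\left(1+\frac1{|\Im\zeta|}\right)
\]
with a constant $C_0\ge1$. So every zero of $q_n$ with $|\zeta|\ge2C_0n^\beta$ satisfies $|\Im\zeta|\le2C_0n^\beta/|\zeta|$. The zeros of $P_n$ are the points $z=\frac{\nu\pi}2+i\pi\zeta$. For these, $|\Re z-\frac{\nu\pi}2|=\pi|\Im\zeta|$, and $|\zeta|\ge|z|/(2\pi)$ if $|z|\ge\pi$. The theorem follows with $C=4\pi^2C_0$.
\end{proof}

\subsection{Asymptotics of the model polynomials}\label{sec:saddle}

The counterpart of $\widetilde P_n$ is the monic polynomial $\widetilde M_n(z)=n!\,(2n)^{-n}M_n(nz+i\eta)$.

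\begin{lemma}\label{lem:saddle}
Formulas \eqref{outer} and \eqref{inner} hold with $\widetilde M_n$ in place of $\widetilde P_n$ and $1/n$ in place of $\kappa_n$.
\end{lemma}

\begin{proof}
By \eqref{gf},
\[
\widetilde M_n(z)=\frac{n!}{(2n)^n}\,\frac1{2\pi i}\oint e^{n\phi(t)}A(t)\,\frac{dt}t,
\]
where $\phi(t)=2z\arctan t-\log t$ and $A(t)=(1+t^2)^{-1/4}e^{i\nu\arctan t}$. The contour goes once around $0$ and avoids the cuts $\pm i[1,\infty)$. We have $t\phi'(t)=2z/(t+t^{-1})-1$. So the saddle points $\tau$ solve $1+\tau^2=2z\tau$, and at such a point the second derivative of $\phi$ with respect to $\log t$ is $b=(1-\tau^2)/(1+\tau^2)$.

We use the saddle point method in its standard form \cite[Chapter 4]{Olver}. Suppose that $\Re\phi$ attains its maximum on the contour only at saddle points, and has negative second derivative along the contour there. Then, after applying Stirling's formula, each of these points contributes $T_n(\tau)(1+\Oh(1/n))$ to $\widetilde M_n(z)$, where
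\[
T_n(\tau)=(2e)^{-n}e^{n\phi(\tau)}A(\tau)\,b^{-1/2}.
\]
The root is the principal one if $\Re b\ge0$ and the contour crosses the ray through $\tau$ counterclockwise, as will be the case below. The expansion holds uniformly for $z$ in a small complex neighborhood of the given value. Indeed, short arcs of the contour can be moved along with the saddle points, and the strict inequality for $\Re\phi$ on the rest of the contour persists.

\smallskip
\emph{The case $z\notin[-1,1]$.} Let $\tau=z-(z^2-1)^{1/2}$. Then $|\tau|<1$, and $b=(z^2-1)^{1/2}/z$ has positive real part. We integrate over the circle $t=\tau e^{i\theta}$, on which
\[
\frac{d}{d\theta}\Re\phi=-\Im\frac{2z}{t+t^{-1}}.
\]
The point $(t+t^{-1})/2$ runs once through an ellipse that is centered at $0$ and passes through $z$. So the derivative vanishes only at $t=\pm\tau$. At $\tau$ the second derivative is $-\Re b<0$, and thus $\tau$ is the only maximum. Hence $\widetilde M_n(z)=T_n(\tau)(1+\Oh(1/n))$.

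By analyticity it suffices to identify $T_n(\tau)$ for $z>1$. There $2\arctan\tau=\arcsin(1/z)$, so that
\[
A(\tau)b^{-1/2}=\left(\frac{z}{2\tau(z^2-1)}\right)^{1/4}\left(\frac{(z^2-1)^{1/2}+i}{(z^2-1)^{1/2}-i}\right)^{\nu/4}.
\]
From $\psi(x)=\frac1\pi\int_{|x|}^1(s^2-x^2)^{-1/2}ds$ we obtain
\[
g'(z)=\int_0^1\frac{ds}{\sqrt{z^2-s^2}}=\arcsin\frac1z=\frac{d}{dz}\phi(\tau).
\]
Both $g(z)$ and $\phi(\tau)-\log(2e)$ are $\log z+o(1)$ at infinity, so they are equal. This proves \eqref{outer} for $\widetilde M_n$.

\smallskip
\emph{The case $z\in(0,1)$.} Now there are two saddle points $\tau_\pm=e^{\mp i\arccos z}$ on the unit circle, with $b_\pm=\pm i\sqrt{1-z^2}/z$. We write $t=e^{\rho+i\theta}$ and take the contour
\[
\sinh\rho=\tfrac z2(\cos\theta-z).
\]
It passes through $\tau_\pm$ and meets the imaginary axis inside the unit disk. Since $\Re(2\arctan t)=\arg(1-|t|^2+2i\Re t)$, we have
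\[
\Re\phi=\frac{\pi z}2+z\alpha-\rho,\qquad \alpha=\arg(\cos\theta+i\sinh\rho)\in\left(-\tfrac{3\pi}2,\tfrac\pi2\right).
\]
At $\tau_\pm$ we have $\alpha=\rho=0$. Everywhere else on the contour $z\alpha<\rho$, as the following three cases show.
\begin{itemize}
\item If $\cos\theta>z$, then $\rho>0$ and $z\cosh\rho\le z(1+\sinh\rho)<\cos\theta$. So $\alpha\le\sinh\rho/\cos\theta\le\rho\cosh\rho/\cos\theta<\rho/z$.
\item If $0\le\cos\theta<z$, then $\alpha,\rho<0$ and $|\cos\theta+i\sinh\rho|<z$. So $|\alpha|\ge|\sin\alpha|>|\rho|/z$.
\item If $\cos\theta<0$, then $\alpha<-\pi/2$ and $|\rho|\le z$.
\end{itemize}
The second derivative of $\Re\phi$ with respect to $\theta$ at $\tau_\pm$ is $\Re\bigl(b_\pm(i+d\rho/d\theta)^2\bigr)=-(1-z^2)<0$. Thus both saddle points contribute. We have $2\arctan\tau_\pm=\frac\pi2\mp\pi i\psi(z)$ and $\arccos z-\pi z\psi(z)=\pi\int_z^1\psi(s)\,ds$, and therefore
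\begin{gather*}
\phi(\tau_\pm)=\frac{\pi z}2\pm\pi i\int_z^1\psi(s)\,ds,\qquad
b_\pm^{-1/2}=\frac{e^{\mp\pi i/4}z^{1/2}}{(1-z^2)^{1/4}},\\
A(\tau_\pm)=(2z)^{-1/4}\exp\left(\frac{\nu\pi i}4\pm\frac{\nu\pi}2\psi(z)\pm\frac i4\arccos z\right).
\end{gather*}
So $T_n(\tau_\pm)=B_n(z)F_n(z)^{\pm1}$. This proves \eqref{inner} for $\widetilde M_n$ in a complex neighborhood of $[\delta,1-\delta]$.

\smallskip
\emph{The rest of $E_\delta$.} For $\pm\Im z>0$, the saddle point $\tau$ of the first case is the continuation of $\tau_\pm$. Hence $\widetilde M_n=B_nF_n^{\pm1}(1+\Oh(1/n))$. The function $\Re\bigl(i\int_z^1\psi\bigr)$ vanishes on $[0,1]$, and its derivative with respect to $\Im z$ is $\Re\psi(z)$. This is positive, because $|1+(1-z^2)^{1/2}|>|z|$. So the other term $F_n^{\mp1}$ is exponentially smaller, and \eqref{inner} holds here as well.
\end{proof}

\subsection{Proof of Theorems \ref{thm:outer} and \ref{thm:inner}}

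\begin{proof}
Put $\zeta=nz+i\eta$. Then $\widetilde P_n(z)$ and $\widetilde M_n(z)$ are the same constant multiple of $q_n(\zeta)$ and $p_n(\zeta)$, respectively. In both theorems $z$ stays away from $0$, so the factor $n^\beta/|\zeta|$ in \eqref{main} is $\Oh(\kappa_n)$. If $|\zeta|\ge n$ or $|\Im\zeta|\ge1$, then \eqref{main}, \eqref{La} and \eqref{Lb} give
\begin{equation}\label{ratio}
\widetilde P_n(z)=\widetilde M_n(z)\bigl(1+\Oh(\kappa_n)\bigr).
\end{equation}
For large $n$, one of these two conditions holds at every point of a given compact subset of $\mathbb C\setminus[-1,1]$. So Theorem \ref{thm:outer} follows from Lemma \ref{lem:saddle}.

In the same way \eqref{ratio} gives \eqref{inner} for $z\in E_\delta$ with $|\Im\zeta|\ge1$. If $|\Im\zeta|<1$, define $z'$ by $nz'+i\eta=\Re\zeta+i$. Then $|z'-z|\le2/n$, and $z'\in E_{\delta/2}$ for large $n$. By \eqref{main}, \eqref{Lc} and Lemma \ref{lem:saddle},
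\[
\widetilde P_n(z)-\widetilde M_n(z)=\Oh\bigl(\kappa_n|\widetilde M_n(z')|\bigr)=\Oh\bigl(\kappa_n|B_n(z)|\bigr),
\]
since $F_n(z')^{\pm1}$ and $B_n(z')/B_n(z)$ are bounded. As $F_n(z)^{\pm1}$ are bounded too, \eqref{inner} follows again from Lemma \ref{lem:saddle}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}

\begin{proof}
Existence and uniqueness follow from Proposition \ref{prop:real}. For large $n$, \eqref{ratio} shows that $\widetilde P_n$ has no zeros with $|z|\ge2$. The leading term in \eqref{outer} does not vanish, so all zeros tend to $[-1,1]$. By \eqref{outer} and Cauchy's estimates, $\frac1n\widetilde P_n'/\widetilde P_n\to g'$ uniformly on $|z|=2$. Integrating against $z^k$, we see that the moments of the normalized zero counting measures converge to those of $\psi(x)\,dx$. Every weak limit point of these measures is supported on $[-1,1]$ and is determined by its moments, so it equals $\psi(x)\,dx$.
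\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
A. Asheim and D. Huybrechs, Complex Gaussian quadrature for oscillatory integral transforms, {\it IMA J. Numer. Anal.} 33 (2013), 1322--1341.

\bibitem{DKR}
A. Dea\~no, A. B. J. Kuijlaars, and P. Rom\'an, Asymptotic behavior and zero distribution of polynomials orthogonal with respect to Bessel functions, {\it Constr. Approx.} 43 (2016), 153--196. Numbering follows arXiv:1406.0969.

\bibitem{DF}
J. Dombrowski and G. H. Fricke, The absolute continuity of phase operators, {\it Trans. Amer. Math. Soc.} 213 (1975), 363--372.

\bibitem{KLS}
R. Koekoek, P. A. Lesky, and R. F. Swarttouw, Hypergeometric Orthogonal Polynomials and Their $q$-Analogues, Springer, Berlin, 2010.

\bibitem{LW}
X. Li and R. Wong, On the asymptotics of the Meixner--Pollaczek polynomials and their zeros, {\it Constr. Approx.} 17 (2001), 59--90.

\bibitem{Magnus}
A. P. Magnus, Toeplitz matrix techniques and convergence of complex weight Pad\'e approximants, {\it J. Comput. Appl. Math.} 19 (1987), 23--38.

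\bibitem{DLMF}
NIST Digital Library of Mathematical Functions, https://dlmf.nist.gov/.

\bibitem{Olver}
F. W. J. Olver, Asymptotics and Special Functions, Academic Press, New York, 1974.

\bibitem{Szego}
G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, Providence RI, 1975.

\end{thebibliography}
\end{document}
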